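\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\out}{\textup{Out}(F_r)}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\mC}{\mathcal C}
\newcommand{\mO}{\mathcal O}
\newcommand{\mW}{\mathcal W}
\newcommand{\fN}{\mathfrak N}
\newcommand{\G}{\Gamma}
\newcommand{\veps}{\varepsilon}
\newcommand{\ol}{\overline}

\begin{document}

\title{Counting orbits of curves in Outer space: sharp asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motivated by Mirzakhani's asymptotic count of the closed geodesics in a mapping class group orbit, we solve the corresponding problem for $\out$, where $r\ge3$. For every metric graph of rank $r$ and every nontrivial conjugacy class $w$, the number of classes of length $\le L$ in the $\out$-orbit of $w$ is $(P(L)+o(1))L^de^{hL}$. The exponent $h$ is given by a formula involving free splittings and entropies of free factors, and $d$ is an integer. The function $P$ is a positive constant for almost every metric, and is always a finite sum of periodic functions. For word length we determine $d$ for every $w$. It takes each of the values $0,1,2$, so that, in contrast with surfaces, the polynomial degree depends on the orbit.
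\end{abstract}

\maketitle

\section{Introduction}

Counting the closed geodesics of a fixed topological type is a basic problem in the geometry of surfaces. It was solved by Mirzakhani, first for simple curves~\cite{Mi08} and then in general~\cite{Mi16} (see also~\cite{ES}). For a closed geodesic $\gamma$ on a closed hyperbolic surface $\Sigma$ of genus $g$, she showed that
\[
\#\{\gamma'\in MCG(\Sigma)\cdot\gamma \mid \ell(\gamma')\le L\}\sim c\,L^{6g-6}
\]
for some $c>0$. Erlandsson, Parlier and Souto~\cite{EPS} extended this formula to many other notions of length, including word length.

For the free group $F_r$, the mapping class group is replaced by $\out$. The hyperbolic surface is replaced by a point of the unprojectivized Outer space~\cite{CV}, that is, a finite metric graph $G$ with $\pi_1(G)=F_r$ and with all vertices of valence at least $3$. A \emph{curve} is a nontrivial conjugacy class $u$ in $F_r$, and $\ell(u)$ is the length of its immersed representative in $G$. Write $\mO(w)$ for the $\out$-orbit of a curve $w$, and put
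\[
\fN(L)=\fN_{G,w}(L):=\#\{u\in\mO(w)\mid \ell(u)\le L\}.
\]
For $r\ge3$, Puder and Wu~\cite{PW} found the asymptotics of $\fN(L)$ when $w$ is primitive and $G$ is the rose with edges of length one. They asked about the growth of the other orbits~\cite[Question 5.4]{PW}. We prove an asymptotic formula for all $G$ and all $w$.

The formula has one ingredient that depends on $G$ and one that depends on $w$. The \emph{entropy} $\ent(A)$ of a free factor $A\le F_r$ is the exponential growth rate of an $A$-orbit in the universal cover of $G$. For $1\le p\le r-1$ let
\[
h_p:=\sup\{\ent(A)\mid A\text{ is a free factor of rank }p\}.
\]
A free factor of rank $p\ge2$ is \emph{extremal} if its entropy is $h_p$. We will see that extremal factors exist and fall into finitely many conjugacy classes.

By a \emph{splitting} $S$ we mean a one-edge free splitting. It is either a decomposition $F_r=A*B$ into nontrivial factors (\emph{separating}), or an HNN decomposition over the trivial group, whose vertex group $A$ has rank $r-1$ (\emph{nonseparating}). Let $p(S)$ be the largest rank of a vertex group, and let $i(S,w)$ be the translation length of $w$ in the Bass--Serre tree. Define
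\[
h=h(G,w):=\max\left\{\frac{h_{p(S)}}{i(S,w)}\ \middle|\ S\text{ is a splitting with }i(S,w)>0\right\}.
\]
The maximum exists because $p(S)$ takes finitely many values and $i(S,w)$ is an integer. The splittings attaining it are called \emph{optimal}. We prove:

\begin{thm}\label{thm:main}
Let $r\ge3$, let $G$ be a metric graph as above, and let $w$ be a curve. There exist an integer $d$ with $0\le d\le \frac r2+2$ and a finite sum $P$ of bounded periodic functions, with $\liminf_{L\to\infty}P(L)>0$, such that
\[
\fN_{G,w}(L)=\big(P(L)+o(1)\big)\,L^d e^{hL}\qquad\text{as }L\to\infty.
\]
If the edge lengths of $G$ are linearly independent over $\mathbb Q$, then $P$ is constant. If they are commensurable, then $P$ is periodic.
\end{thm}

Oscillation is unavoidable when the edge lengths are integers, since $\fN$ is then constant between consecutive integers. Rank $2$ has to be excluded. There $\textup{Out}(F_2)$ is the extended mapping class group of the punctured torus, and infinite orbits grow quadratically~\cite{EPS}.

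Our second result computes the degree $d$, provided that there is no tie between different ranks in the definition of $h$. This proviso always holds when $r=3$, when $w$ lies in a proper free factor, and when $\ell$ is word length.

\begin{thm}\label{thm:degree}
In the setting of Theorem~\ref{thm:main}, suppose that $p(S)$ has the same value $p$ for all optimal splittings $S$. If $w$ is a power of a primitive element, then $d=0$. Otherwise:
\begin{enumerate}
\item $d=2$ if there is a decomposition $F_r=A*\langle t\rangle$ such that this free product and the HNN decomposition with vertex group $A$ and stable letter $t$ are both optimal;
\item $d=1$ if \textup{(1)} fails and either some optimal splitting is nonseparating, or $p=r/2$ and $F_r$ is the free product of two extremal factors of rank $p$;
\item $d=0$ in all remaining cases.
\end{enumerate}
\end{thm}

For example, for every metric graph of rank $3$, the curves $x^3y^3z^3$, $[x,y]$ and $x^2y^2z^2$ in $F(x,y,z)$ all have $h=h_2/2$, while their degrees are $0$, $1$ and $2$ respectively (Remark~\ref{rk:examples}). For word length the two theorems take the following form.

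\begin{cor}\label{cor:word}
Let $r\ge3$, and let $\ell$ be cyclically reduced word length in a basis of $F_r$. Then $h_p=\log(2p-1)$. For every curve $w$, all optimal splittings have the same $p=p(S)$ and the same $m=i(S,w)$, and there are constants $c_0,\dots,c_{m-1}>0$ such that, for integers $L\to\infty$,
\[
\fN(L)\sim c_{L\bmod m}\,L^d\,(2p-1)^{L/m},
\]
with $d\in\{0,1,2\}$ given by Theorem~\ref{thm:degree}. If $w$ is not primitive, the number of elements of length $\le L$ in the corresponding $\textup{Aut}(F_r)$-orbit is asymptotic to $b_{L\bmod 2}(2r-1)^{L/2}$, for some $b_0,b_1>0$.
\end{cor}

\subsection{Proof ideas and sketch}

Mirzakhani's argument rests on the Thurston measure on measured laminations, and we have no counterpart of that measure. Our starting point is the method that Kapovich and Pfaff~\cite{KP} used to count conjugacy classes of fully irreducibles. They insert a long and essentially arbitrary word from a proper free factor into an otherwise fixed automorphism. They then control overcounting by a rigidity property of the resulting Stallings fold sequence. We show that insertions of this kind account for almost all of any orbit, and we control the overcounting exactly.

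We record insertions by \emph{templates}. A template is a curve with marked places at which arbitrary paths from extremal factors can be inserted without leaving $\mO(w)$. A template with $k$ independent insertions produces about $L^{k-1}e^{hL}$ curves of length $\le L$. The proof has three steps.

First we show that all but an exponentially small part of the orbit is produced by templates whose fixed part has length at most $\theta L$, for any given $\theta>0$ (Proposition~\ref{prop:small}). For this we encode a curve by a fold sequence. Almost all of the information in such a sequence lies in steps that wrap a long arc around a small subgraph. These steps carry information at rate at most $h$ per unit length of the curve, and only boundedly many of them attain this rate.

An uncontrolled part of length $\theta L$ is far too large for an asymptotic formula. In the second step we fill a template of least size with generic paths and apply the first step to the result. This shows that templates of least size have growth rate strictly below $h$ (Proposition~\ref{prop:minimal}). Hence finitely many templates produce all but an arbitrarily small proportion of the orbit.

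Finally, we show that a typical curve determines its inserted paths up to a bounded ambiguity at their ends. The number of times a curve is produced can therefore be read off from these ends, and the renewal theorem finishes the count.

\subsection{Related results}

Upper bounds for the number of primitive elements were given in~\cite{BMS,BV,Sh}. Puder and Wu~\cite{PW} proved that almost every primitive cyclic word contains some generator exactly once, and deduced the primitive case of Corollary~\ref{cor:word} with an explicit constant. They conjectured that, for word length, $e^h=(2r-3)^{1/\mu(w)}$, where $\mu(w)$ is the least positive number of occurrences of a generator in an element of $\mO(w)$.

The closest recent work is that of Olive~\cite{Ol}, who disproved this conjecture using the words $x^ny^nz^n$. He proved, for word length, the exponential lower bounds coming from both kinds of splitting, and conjectured that they are sharp~\cite[Conjecture 4.12]{Ol}. Taking logarithms in Corollary~\ref{cor:word} confirms this (see Remark~\ref{rk:factor}). The last assertion of the corollary gives a precise form of the statement asked for in~\cite[Problem F40]{KMS}.

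Three devices below are borrowed. Lemma~\ref{lem:transl} is the transmission move of Agol, Hass and Thurston~\cite{AHT}, familiar also from the work of Makanin and Rips. The vertex identifications in Lemma~\ref{lem:shapes} come from the free factor criteria of Silva--Weil~\cite{SW} and Puder~\cite{Pu}. Our genericity conditions are of the type introduced by Arzhantseva and Ol'shanskii~\cite{AO}.

\section{Definitions and Background}

Throughout, $r\ge3$, $G$ and $w$ are fixed, and implied constants may depend on them. After rescaling, we assume that every edge of $G$ has length at least $1$. We write $|\beta|$ for the number of edges of a path $\beta$, so that $|\beta|\le\ell(\beta)=O(|\beta|)$, and $\ol\beta$ for its reverse.

\subsection{Graphs over $G$ \& folds}

A \emph{graph over $G$} is a finite graph with a map to $G$ taking vertices to vertices and edges to edges. The image of a path is its \emph{label}, and lengths are pulled back from $G$. A path can be \emph{read} in a graph from a vertex $v$ if some path starting at $v$ has the same label. A \emph{fold} identifies two distinct edges with the same initial vertex and the same label. A graph is \emph{folded} if no fold is possible.

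We use the following facts from Stallings~\cite{St}. Folds are $\pi_1$-surjective. If $\G\to G$ is a homotopy equivalence, then the two edges in any fold have distinct terminal vertices, every fold is a homotopy equivalence, and every maximal sequence of folds ends at $G$. A \emph{core} is a connected folded graph all of whose vertices have valence at least $2$. Cores correspond bijectively to conjugacy classes of nontrivial finitely generated subgroups, and the components of a fiber product of cores represent intersections of conjugates. We also recall that free factors are malnormal, and that the intersection of two free factors is a free factor of each.

A \emph{branch vertex} is a vertex of valence at least $3$. An \emph{arc} is a reduced path between branch vertices whose interior vertices have valence $2$. A connected graph of rank $n\ge2$ without vertices of valence $1$ has at most $3n-3$ unoriented arcs.

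\subsection{Entropy of free factors}

For a folded graph $C$, let $\ent(C)$ be the infimum of those $s>0$ for which $\sum_\beta e^{-s\ell(\beta)}$ converges, the sum being over the reduced paths of $C$. If $C$ is connected, this is the entropy of the subgroup that it represents.

Suppose that $C$ is a core of rank at least $2$. Consider the matrix indexed by oriented edges whose $(x,y)$ entry is $e^{-s\ell(y)}$ if $xy$ is a reduced path, and $0$ otherwise. It is irreducible, and its spectral radius is $1$ exactly when $s=\ent(C)>0$. Define the \emph{weight} of a path in $C$ by
\[
\wt(\beta):=e^{-\ent(C)\ell(\beta)}.
\]
By Perron--Frobenius theory, the total weight of the reduced paths with $n$ edges is bounded independently of $n$. The weight of a tuple of paths is the product of their weights.

\begin{lem}\label{lem:entropy}
\textup{(a)} If $B$ is a proper free factor of a finitely generated subgroup $A\le F_r$ of rank at least $2$, then $\ent(B)<\ent(A)$.

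\textup{(b)} We have $0=h_1<h_2<\dots<h_{r-1}$. For $2\le p\le r-1$, the value $h_p$ is attained by a finite nonzero number of conjugacy classes of free factors of rank $p$, and it is isolated among the entropies of free factors of rank $\le p$.
\end{lem}

\begin{proof}
(a) We may assume that $B\ne1$. The core of $B$ is a proper subgraph of a connected finite cover of the core of $A$~\cite{St}. This cover has entropy $\ent(A)$, and the claim follows from Perron--Frobenius theory.

(b) By (a), the sequence $h_p$ is nondecreasing. We claim that for $s>h_{p-1}$ only finitely many conjugacy classes of free factors of rank $p$ have entropy greater than $s$. Otherwise there is a sequence of distinct such cores $C_n$, all of one homeomorphism type, in which each arc either has a constant label or has length tending to infinity. At least one arc is of the second kind. Let $t_n$ be the least length of such an arc, and let $C_0$ consist of the branch vertices and the arcs of the first kind. The components of $C_0$ represent free factors of rank $<p$, so $J=\sum_{\beta\subset C_0}e^{-s\ell(\beta)}$ is finite, where trivial paths are included. The corresponding sum over the reduced paths between branch vertices of $C_n$ is at most $J\sum_{j\ge0}(6pJe^{-st_n})^j$. This is finite for large $n$, so $\ent(C_n)\le s$, a contradiction.

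If $h_{p-1}$ is attained, then $h_p>h_{p-1}$ by (a). The claim now gives the remaining assertions for $p$, and (b) follows by induction.
\end{proof}

\begin{df}[The set $\mC$]
Let $\mC$ be the finite set of cores of those extremal factors whose rank is $p(S)$ for some optimal splitting $S$. For $C\in\mC$ put $m(C):=\ent(C)/h$. This is the positive integer $i(S,w)$. Fix an integer $M$ that bounds the number of edges of $G$ and of every member of $\mC$.
\end{df}

\subsection{Paths in extremal cores}

Call $C\in\mC$ \emph{arithmetic} if the lengths of its cyclically reduced closed paths generate a discrete group $\tau(C)\mathbb Z$. Given oriented edges $\alpha,\omega$ of $C$, let $\mu$ be the measure on $\mathbb R$ with an atom of mass $\wt(a)$ at $\ell(a)$ for each path $a$ such that $\alpha a\omega$ is reduced. At $s=\ent(C)$ the matrix above is diagonally conjugate to a stochastic matrix, so the renewal theorem for finite Markov chains applies~\cite{Ci,La}. It gives a constant $c>0$ with the following property. If $C$ is not arithmetic, then $\mu((x,x+y])\to cy$ as $x\to\infty$, for every $y>0$. If $C$ is arithmetic, then $\mu$ is supported on one coset of $\tau(C)\mathbb Z$, and $\mu(\{x\})\to c$ along this coset.

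\begin{lem}\label{lem:renewal}
Let $k\ge1$, and for $1\le j\le k$ let $\alpha_j,\omega_j$ be oriented edges of $C_j\in\mC$. The number of tuples $(a_1,\dots,a_k)$ such that each $\alpha_ja_j\omega_j$ is reduced and $\sum_j m(C_j)\ell(a_j)\le t$ is
\[
(P(t)+o(1))\,t^{k-1}e^{ht}.
\]
Here $P$ is locally Riemann integrable and lies between two positive constants. It is constant if $C_1$ is not arithmetic, and has period $m(C_1)\tau(C_1)$ otherwise.
\end{lem}

\begin{proof}
Let $\mu_j$ be the measure above for $C_j$, pushed forward under multiplication by $m(C_j)$. For $k=1$ the count is $e^{ht}\int_{[0,t]}e^{-h(t-x)}d\mu_1(x)$, which has the stated form. Suppose that the lemma holds for $k-1$, with function $P_0$. Since $\mu_k$ has bounded mass on unit intervals, the count for $k$ is
\[
e^{ht}\int_{[0,t]}P_0(t-x)(t-x)^{k-2}\,d\mu_k(x)+o(t^{k-1}e^{ht}).
\]
As $y,T\to\infty$, the averages $T^{-1}\int_{(y,y+T]}P_0(t-x)\,d\mu_k(x)$ converge uniformly in $t$ to a function $P_1(t)$. Indeed, the limit is constant if $P_0$ is constant or $C_k$ is not arithmetic. It is also constant, by Weyl's equidistribution theorem, if the two periods are incommensurable. In the remaining case it is a positive linear combination of finitely many translates of $P_0$. Cutting $[0,t]$ into intervals of a large fixed length gives the result, with $P=P_1/(k-1)$.
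\end{proof}

Let $\beta$ be a reduced path in $C\in\mC$. A \emph{second lift} of $\beta$ is a different path with the same label in some $C'\in\mC$ with $m(C')\le m(C)$. We allow $C'=C$.

\begin{lem}\label{lem:coincidence}
There is $\kappa_0>0$ with the following property. Consider the $q$-tuples of reduced paths, lying in prescribed members of $\mC$ and having prescribed numbers of edges. Specify the position of a subpath with $n$ edges. Each of the following conditions defines a set of tuples of total weight $O_q(e^{-\kappa_0n})$:
\begin{enumerate}
\item the subpath has a prescribed label;
\item it has the same label as the subpath in another specified position, taken in either direction;
\item it has a second lift.
\end{enumerate}
\end{lem}

\begin{proof}
The parts of the tuple before and after the subpath have bounded total weight. A given label has $O(1)$ lifts, each of weight at most $e^{-hn}$. This proves (1).

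In (2), the label of the later subpath is determined by the edges preceding it, even if the two subpaths overlap in the same direction. They cannot overlap in opposite directions, since the label of the overlap would be a nontrivial reduced path equal to its own reverse. So the same bound applies.

In (3), the two lifts define a path in a component $D$ of $C\times_GC'$ that is not the diagonal of $C\times_GC$. The group $\pi_1D$ is a free factor of both $\pi_1C$ and $\pi_1C'$. If it were all of $\pi_1C$, then it would be all of $\pi_1C'$ by Lemma~\ref{lem:entropy}(a), since $\ent(C')\le\ent(C)$. Then $C'=C$, and $D$ would be the diagonal by malnormality. Hence $\ent(D)<\ent(C)$. As there are finitely many $D$, the subpaths in question have exponentially small total weight.
\end{proof}

\section{Fold sequences}

\subsection{Carriers}

\begin{df}[Carrier]
A \emph{carrier} of $u\in\mO(w)$ is a graph $\G$ over $G$, together with a closed path $\gamma$ labelled by the cyclically reduced path $u$, such that:
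\begin{enumerate}
\item $\G\to G$ is a homotopy equivalence;
\item every vertex has two outgoing edges with different labels;
\item an edge not crossed by $\gamma$ is the only edge over its image in $G$.
\end{enumerate}
Its \emph{shape} is the pair $(\G,\gamma)$ with the labels forgotten.
\end{df}

Folding a carrier gives a carrier. By (2), arcs have reduced labels and folds occur only at branch vertices. A carrier has at most $\ell(u)+M$ edges.

For an edge $x$ of $\G$, let $m(x)$ be the number of times $\gamma$ crosses $x$ in either direction. Removing the interior of $x$ leaves one or two components, the \emph{sides} of $x$. If $x$ is oriented, its \emph{initial side} is the one containing its initial vertex. Let $p(x)$ be the largest rank of a side. Both $m(x)$ and $p(x)$ are constant along arcs. The edge $x$ defines a splitting $S$ with $p(S)=p(x)$ and $i(S,u)=m(x)$. Since $h$ depends only on the orbit of $w$,
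\begin{equation}\label{eq:edge}
h_{p(x)}\le h\,m(x)\qquad\text{whenever }m(x)>0,
\end{equation}
with equality exactly when $S$ is optimal for $u$.

We first show that few shapes are needed. A \emph{translation} is a map $i\mapsto i+s$ from one interval of integers onto another.

\begin{lem}\label{lem:transl}
If an equivalence relation on $\{1,\dots,N\}$ is generated by at most $q$ translations, then so is its restriction to $\{1,\dots,N'\}$ for each $N'\le N$.
\end{lem}

\begin{proof}
It suffices to treat $N'=N-1$. Discard identity maps and take inverses, so that every generator moves points down. Then $N$ lies in no range. If it lies in some domain, let $g$ have the longest domain containing $N$. Replace every other generator $g'$ defined at $N$ by $g'g^{-1}$, with domain $g(\operatorname{dom}g')$. This does not change the relation. Now $N$ occurs only in the domain of $g$, from which it can be deleted.
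\end{proof}

\begin{lem}\label{lem:shapes}
For $L\ge2$ there is a set of $L^{O(1)}$ shapes such that every $u\in\mO(w)$ with $\ell(u)\le L$ has a carrier of one of these shapes.
\end{lem}

\begin{proof}
Write $w$ as a cyclic word of length $n$ in a fixed basis $x_1,\dots,x_r$, and let $u=\Phi(w)$ with $\Phi\in\textup{Aut}(F_r)$. Take a subdivided rose whose petals are labelled by the reduced paths $\Phi(x_i)$. In it, $w$ spells a closed path made of $n$ pieces, each with reduced label.

Tighten the label one junction at a time. At a junction, delete the longest two adjoining segments of the pieces whose labels cancel, and fold these segments together in the graph, so that the path stays closed. A junction that has been treated stays reduced until one of its pieces disappears, so at most $2n$ steps are needed. We obtain a homotopy equivalence $\G_1\to G$ and a closed path $\gamma_1$ in $\G_1$, labelled $u$, made of at most $n$ segments of petals.

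Number consecutively the oriented edges along $\gamma_1$, along $\ol\gamma_1$, and then along each petal and its reverse. Declare two numbers equivalent if they give the same oriented edge of $\G_1$. This relation is generated by at most $6n$ translations, two for each piece and two for each step. By Lemma~\ref{lem:transl}, so is its restriction to the first $2|u|$ numbers. Let $\Delta$ be the graph obtained from a circle with $|u|$ edges by making these edge identifications. There are $L^{O(1)}$ possibilities for $\Delta$ together with its closed path.

The map $\Delta\to\G_1$ is injective on edges, so it maps $\Delta$ onto its image by identifying vertices. Now fold $\G_1$ to $G$. Each fold changes the image of $\Delta$ by an isomorphism, by a rank-preserving fold, or by the identification of two vertices. The final image is the subgraph $G_u\subseteq G$ crossed by $u$. Each vertex identification raises the rank by one, so there are at most $r$ of them altogether.

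Choose preimages in $\Delta$ of these pairs of vertices, and identify them at the outset. The resulting graph folds to $G_u$ and has rank at most that of $G_u$. Attach the remaining edges and vertices of $G$, using one chosen preimage of each vertex of $G_u$. We get a graph $\G$ of rank at most $r$ that folds to $G$. As $F_r$ is Hopfian, $\G\to G$ is a homotopy equivalence. The other two carrier conditions hold by construction. Passing from $\Delta$ to $\G$ involved $L^{O(1)}$ choices.
\end{proof}

\subsection{Zips and wraps}

\begin{df}[Zips \& wraps]
A \emph{zip} of $n$ edges in a carrier identifies two edge-disjoint initial segments of oriented arcs, which have $n$ edges, the same initial vertex and the same label.

Let $C\subset\G$ be a subgraph that is a core, and let $e$ be an oriented arc outside $C$ starting at a vertex $v\in C$. Let $\sigma$ be the longest initial segment of $e$ that can be read in $C$ from $v$, and let $\beta$ be the corresponding path in $C$. The \emph{wrap} of $\sigma$ onto $C$ identifies $\sigma$ with $\beta$. We call it a wrap of $n=|\sigma|$ edges.
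\end{df}

Either operation is a composition of $n$ folds. Fix a function $Q\colon\mathbb N\to\mathbb N$ with $Q(s)>M$ for all $s$. A \emph{round} with parameter $s\ge1$ consists of at most $s$ folds, followed by either a zip of $Q(s)$ edges, or a wrap of at least $Q(s)$ edges onto a core with at most $s$ edges.

\begin{lem}\label{lem:round}
There is $E$, depending only on $r$ and $Q$, such that every carrier with more than $E$ edges admits a round.
\end{lem}

\begin{proof}
For $b\ge1$ put
\[
s_1=6rb,\qquad n_1=Q(s_1)+s_1,\qquad s_2=s_1+6rn_1,\qquad b^+=2n_1+2Q(s_2)+2.
\]
Let $b_0=1$, $b_{j+1}=b_j^+$ and $E=3rb_{3r-2}$. There are at most $3r-3$ arcs. So for some $b=b_j$ with $j\le3r-3$, every arc is either \emph{short}, with at most $b$ edges, or \emph{long}, with more than $b^+$ edges. If the carrier has more than $E$ edges, then some arc is long.

Fold the union of the short arcs and the branch vertices until it becomes a folded subgraph $\Sigma$. This takes at most $3rb$ folds, and $\Sigma$ has at most $3rb$ edges.

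Suppose that the first $n_1$ edges of some oriented long arc can be read in $\Sigma$ from its initial vertex. The component of $\Sigma$ in question is then a core $C$ with trees attached. The path read lies in $C$, except for initial and terminal parts with at most $3rb$ edges each. After folding the initial part, we have a wrap of at least $Q(s_1)$ edges onto $C$. This is a round with parameter $s_1$.

Otherwise, fold both ends of every long arc onto $\Sigma$ as far as possible. At most $s_2$ folds have now been made. If two of the remaining ends start at the same vertex and agree in their first $Q(s_2)$ labels, we can zip them. If no two ends agree so far, then folding their common initial segments gives a folded graph with a vertex of valence $2$ in the middle of each long arc. That graph must be $G$, which has no such vertex.
\end{proof}

\subsection{Efficient wraps}

Consider the wrap of $\sigma$ onto $C$ in a round. Since $|\sigma|>M$, the path $\gamma$ crosses $\sigma$. The core $C$ represents a free factor and lies in a side of each edge of $\sigma$. By~\eqref{eq:edge},
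\[
\ent(C)\le h_{p(\sigma)}\le h\,m(\sigma).
\]
Call the wrap \emph{efficient} if both inequalities are equalities. In that case $C\in\mC$, the rank of $C$ is $p(\sigma)$, and $m(\sigma)=m(C)$.

There is a constant $\delta\in(0,h)$, independent of $Q$, such that
\begin{equation}\label{eq:gap}
\ent(C)\le(h-\delta)\,m(\sigma)\qquad\text{for every inefficient wrap.}
\end{equation}
This is clear when $m(\sigma)\ge2h_{r-1}/h$. For the finitely many remaining values of $(p(\sigma),m(\sigma))$ it follows from Lemma~\ref{lem:entropy}(b).

We will use the following two observations.
\begin{enumerate}
\item[(O1)] The image of the core of an efficient wrap contains no edge of a segment wrapped in a later round. Indeed, this image has no vertex of valence $1$, so it is a union of arcs, and it has at most $M$ edges.
\item[(O2)] Suppose that an edge $y$ is not identified with any other edge in a sequence of folds $\G'\to\G''$. Then each side of $y$ in $\G'$ maps by a homotopy equivalence to the corresponding side in $\G''$. If these sides are cores $C'$ and $C''$ with trees attached, then $C'$ maps isomorphically to $C''$, since the map is a $\pi_1$-isomorphic immersion of cores.
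\end{enumerate}

When the hypothesis of Theorem~\ref{thm:degree} holds, let $d_0$ denote the value of $d$ asserted there, and put $k_0=d_0+1$. Otherwise put $k_0=\lfloor r/2\rfloor+3$. If $w$ is the $m$th power of a primitive element, then $h=h_{r-1}/m$, the hypothesis holds, and $k_0=1$.

\begin{lem}\label{lem:efficient}
If $w$ is not a power of a primitive element, then any sequence of rounds contains at most $k_0$ efficient wraps. If $w$ is such a power, there are at most two. If in that case there are two, then the first core maps isomorphically to the second, and the graph at the second wrap is the union of that core and one arc.
\end{lem}

\begin{proof}
Fix $p$, and consider the efficient wraps onto cores of rank $p$. Suppose that the first is made in the graph $\G$, onto $C$, and put $m=h_p/h$.

Take the first edge of the segment in any of these wraps. By (O1), each of its preimages $y$ in $\G$ lies outside $C$, so $p(y)\ge p$. Each preimage is crossed by $\gamma$, by the third carrier condition. Thus $m(y)\ge m$ by~\eqref{eq:edge}. But the numbers $m(y)$ add up to $m$. So the preimage is unique, and it satisfies $m(y)=m$ and $p(y)=p$. By (O2), its initial side represents an extremal factor of rank $p$. Call an oriented arc of $\G$ outside $C$ \emph{active} if its edges have these three properties.

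We claim that different wraps give different active arcs. Suppose that wraps in $\G'$ and later in $\G''$, onto $C'$ and $C''$, have first edges $y'$ and $y''$ lying in the same oriented arc of $\G$. Neither edge is folded between $\G$ and $\G'$, so the segment between them is untouched. Hence they lie in one oriented arc of $\G'$. This arc begins with a segment $\pi y''$, where $\pi$ begins with $y'$. The initial side of $y''$ has rank $p$, so $C'$ maps isomorphically to $C''$ by (O2). The image of $\pi$ in $\G''$ is a reduced path in this side with both endpoints in $C''$, and therefore lies in $C''$. It follows that $\pi y''$ can be read in $C'$. Since wraps are maximal, $y''$ was already wrapped in $\G'$. This contradicts the uniqueness of its preimage, and proves the claim.

It remains to count the active arcs. Suppose that $p<r-1$. Then an active arc separates. The component of its complement containing $C$ has rank $p$ and no vertex of valence $1$, so it equals $C$. Only one unoriented arc has this property. Both of its orientations are active only if $p=r/2$ and $F_r$ is the free product of two extremal factors of rank $p$.

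Suppose that $p=r-1$. Then $\G$ consists of $C$ and one nonseparating arc, or of $C$ and a loop joined to $C$ by a separating arc. The separating arc can be active only when oriented away from $C$. So there are at most three active arcs. There are three only in case (1) of Theorem~\ref{thm:degree}, and at least two only if some optimal splitting is nonseparating.

Since $p$ takes at most $\lfloor r/2\rfloor$ values, the first assertion follows. Finally, let $w$ be the $m$th power of a primitive element, so that $p=r-1$. A separating arc is crossed an even multiple of $m$ times and is not active. Thus there are at most two efficient wraps, and the graph at each consists of the core and one arc. The assertion about the cores follows from (O2).
\end{proof}

\section{The Templates}

\begin{df}[Template]
A \emph{variable} $z$ is a symbol equipped with a core $C(z)\in\mC$ and two oriented edges $\alpha(z),\omega(z)$ of $C(z)$. It stands for a path in $C(z)$ from the terminal vertex of $\alpha(z)$ to the initial vertex of $\omega(z)$, and we call these vertices the \emph{start} and \emph{end} of $z$. The inverse $z^{-1}$ has the same core, with edges $\ol{\omega(z)},\ol{\alpha(z)}$. We write $Z$ for a variable or its inverse, and put $m(Z)=m(C(Z))$.

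A \emph{template} with variables $z_1,\dots,z_k$ is a cyclic word $W=Z_1c_1Z_2c_2\cdots Z_qc_q$ such that:
\begin{enumerate}
\item[(T1)] $z_j$ and $z_j^{-1}$ together occur exactly $m(z_j)$ times;
\item[(T2)] each \emph{constant piece} $c_i$ is a nontrivial reduced path in $G$, beginning with the label of $\omega(Z_i)$ and ending with the label of $\alpha(Z_{i+1})$;
\item[(T3)] for any paths $a_j$ in $C(z_j)$ from the start to the end of $z_j$, the closed path $W(a)$ obtained by substituting their labels represents an element of $\mO(w)$.
\end{enumerate}
A template with no variables is just an element of $\mO(w)$, regarded as one constant piece. We write $\size(W)$ for the total length of the constant pieces.
\end{df}

A \emph{filling} of $W$ is a tuple $a$ as in (T3) such that each $\alpha(z_j)a_j\omega(z_j)$ is reduced. For a filling, $W(a)$ is cyclically reduced as written, and
\[
\ell(W(a))=\size(W)+\sum_jm(z_j)\ell(a_j),\qquad \wt(a)=e^{-h(\ell(W(a))-\size(W))}.
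\]
We say that $W$ \emph{produces} the curve $W(a)$. The subpaths of $W(a)$ that replace the $Z_i$ are its \emph{blocks}. We regard cyclic words as periodic bi-infinite words. Occurrences of a subword are counted over one turn of the cyclic word, read in both directions. In particular each $Z$ occurs $m(Z)$ times.

\begin{df}[Degenerate \& minimal]
A template is \emph{degenerate} if it has a subword $ZcZ'$, with $c$ a constant piece, such that $ZcZ'$ occurs $m(Z)$ times, $C(Z)=C(Z')$, and $c$ is the label of a path in this core from the end of $Z$ to the start of $Z'$. A template is \emph{minimal} if no template of smaller size produces all the curves that it produces.
\end{df}

\begin{lem}\label{lem:merge}
The curves produced by a degenerate template are all produced by a template of smaller size with one variable fewer. In particular, minimal templates are nondegenerate. Every $u\in\mO(w)$ is produced by a minimal template.
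\end{lem}

\begin{proof}
Let $ZcZ'$ be as in the definition, so that $Z$ is always followed by $cZ'$. We cannot have $Z'=Z^{-1}$, because $Z\ol cZ^{-1}$ would then also occur and $\ol c\ne c$. We cannot have $Z'=Z$, because then $W$ is a power of $Zc$, and substituting the reverse of the lift of $c$ contradicts (T3). So two different variables are involved, and $ZcZ'$ can be replaced by one new variable. For the last assertion, take a template of least size among those producing $u$.
\end{proof}

\subsection{Templates from splittings and from folds}

\begin{lem}\label{lem:exist}
There is a nondegenerate template with at least one variable. Under the hypothesis of Theorem~\ref{thm:degree}, there is one with $d_0+1$ variables.
\end{lem}

\begin{proof}
Take an optimal splitting $S$, and let $m=i(S,w)$. After replacing $w$ by another element of its orbit, we may assume that a vertex group $A$ of rank $p(S)$ is extremal. Consider the following expressions. The $g_i\in A$ and $b_i\in B$ are nontrivial, and the variables range over $A$ unless stated otherwise.
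\begin{enumerate}
\item[(i)] If $F_r=A*B$ and $w=\prod_{i=1}^{m/2}g_ib_i$, use $\prod g_iz_1b_iz_1^{-1}$.
\item[(ii)] If moreover $p(S)=r/2$ and $B$ can be made extremal too, use $\prod g_iz_1z_2b_iz_2^{-1}z_1^{-1}$, with $z_2$ ranging over $B$.
\item[(iii)] If $F_r=A*\langle t\rangle$ and $w=t^m$, use $(z_1t)^m$.
\item[(iv)] If $S$ is nonseparating with stable letter $t$, and $w$ is not a power of a primitive element, replace $t$ by $z_1tz_2$ in the cyclically reduced form of $w$.
\item[(v)] In case (1) of Theorem~\ref{thm:degree} we have $w=\prod_{i=1}^{m/2}g_it^{n_i}$ with $\sum|n_i|=m$. Use $\prod g_iz_3(z_1tz_2)^{n_i}z_3^{-1}$.
\end{enumerate}
In each expression every variable occurs $m$ times, and every substitution gives an automorphic image of $w$. In a subword $ZgZ^{-1}$ the element $g$ is nontrivial, so such a subword occurs at most $m/2$ times. If a subword $ZgZ'$ occurs $m$ times, then either $g=t^{\pm1}\notin A$, or $Z$ and $Z'$ range over nonconjugate factors. In (iv) this holds because $w$ is not of the form $(tg)^{\pm m}$ with $g\in A$. In (v) it holds because $z_2z_1$, $z_3z_1$ and $z_2z_3^{-1}$ occur $m/2$ times each.

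It remains to arrange (T2). Represent the constants by paths in $G$, and absorb changes of basepoint into them, so that each variable ranges over the loops at a vertex of its core. For each $Z$ choose a reduced ray in the core from that vertex. Since there are uncountably many rays, we can require that no label is eventually periodic and that no two labels share a tail. Let $s_Z$ be a long initial segment of the ray, replace each variable $z$ by $s_z\,z\,\ol{s_{z^{-1}}}$, and reduce the constant pieces. By the choice of rays, the cancellation is bounded independently of the lengths of the $s_Z$. So the edges next to the variables survive, and serve as $\alpha(z)$ and $\omega(z)$. These changes do not affect whether a constant piece lifts to a path joining the end of one variable to the start of the next. The result is therefore a nondegenerate template.
\end{proof}

\begin{lem}\label{lem:extract}
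Given a sequence of rounds starting at a carrier of $u$, let $L_*$ be the sum of $m(\sigma)\ell(\sigma)$ over its efficient wraps. Then $u$ is produced by a template with at most $k_0$ variables and of size $\ell(u)-L_*+O(1)$.
\end{lem}

\begin{proof}
Suppose that the $j$th efficient wrap identifies $\sigma_j$ with the path $\beta_j=\alpha_ja_j\omega_j$ in $C_j$, where $\alpha_j,\omega_j$ are edges. The passages of $\gamma$ through $\sigma_j$ give $m(C_j)$ subpaths of $u$. By (O1), the subpaths for different $j$ do not overlap. Replace the part corresponding to $a_j$ in each by a variable $z_j^{\pm1}$. The resulting word $W$ satisfies (T1) and (T2), and $W(a)=u$.

For (T3), let $b_j$ be a path in $C_j$ with the same endpoints as $a_j$. Precompose the $j$th wrap with the self-map of the graph that sends $\sigma_j$ to $\alpha_jb_j\omega_j\ol{\beta_j}\sigma_j$ and fixes everything else. This self-map is a homotopy equivalence, because the inserted loop lies in $C_j$. Make all these changes in the factorization of $\G\to G$ through the rounds. We obtain another homotopy equivalence, and by (O1) it takes $\gamma$ to $W(b)$ up to homotopy. Thus $W(b)\in\mO(w)$.

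Lemma~\ref{lem:efficient} gives the required bound on the number of variables, except when $w$ is the $m$th power of a primitive element and there are two efficient wraps. In that case the graph at the second wrap is $C_2\cup e$, with $e$ the oriented arc being wrapped, and $\gamma=(e\pi)^{\pm m}$ for a path $\pi$ in $C_2=C_1$. The block of $z_1$ lies in $\pi$, with its given lift. So the constant piece leading from that block to the block of $z_2$ makes $W$ degenerate, and Lemma~\ref{lem:merge} removes a variable. This can only decrease the size, and in this case the size in the statement is to be read as an upper bound.
\end{proof}

\subsection{Generic fillings}

\begin{df}[Generic filling]
Let $\lambda\ge1$ be an integer. A \emph{window} of a filling $a$ is a subpath with $\lambda$ edges of some $a_j$ or $\ol{a_j}$. The filling is \emph{$\lambda$-generic} if $|a_j|\ge\lambda$ for all $j$, and:
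\begin{enumerate}
\item[(G1)] no window has a second lift;
\item[(G2)] the label of each window of $a_j$ occurs exactly $m(z_j)$ times in $W(a)$, that is, only in its own place in each block of $z_j$.
\end{enumerate}
\end{df}

\begin{lem}\label{lem:generic}
Let $W$ have $k$ variables and size at most $L$. Among the fillings with $\lambda\le|a_j|\le L$ for all $j$, those that are not $\lambda$-generic have total weight $O_k(L^{k+2}e^{-\kappa_0\lambda/3})$.
\end{lem}

\begin{proof}
An extra occurrence of a window is cut by the ends of the blocks into at most three parts. One part has at least $\lambda/3$ edges. It lies either in a constant piece, or in a block at a place other than its own. So a failure of (G1) or (G2) is one of the events in Lemma~\ref{lem:coincidence}, with $n=\lceil\lambda/3\rceil$. Sum over the numbers $|a_j|$ and over the $O_k(L^2)$ choices of positions.
\end{proof}

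The next lemma is the rigidity statement that controls overcounting.

\begin{lem}\label{lem:compare}
Let $a$ be a $\lambda$-generic filling of $W$, let $a'$ be a filling of a template $W'$, and suppose that $W(a)=W'(a')$. Fix an identification of these two closed paths.
\begin{enumerate}
\item If a block of a variable $z'$ of $W'$ contains a window in a block of a variable $z$ of $W$, then $C(z')=C(z)$ and the two lifts of the window agree. Moreover, the copies of this window in the blocks of $z'$ are exactly its copies in the blocks of $z$.
\item If $W$ is nondegenerate, then no block of $W'$ contains two windows separated by a constant piece of $W$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The window occurs in all $m(z')$ blocks of $z'$, so $m(z')\le m(z)$ by (G2). By (G1), the cores and the lifts agree. Hence $m(z')=m(z)$, and (G2) gives the last assertion.

(2) Otherwise a block of some $z'$ contains a path $\pi c\pi'$, where $ZcZ'$ is a subword of $W$, $\pi$ is the last window of the block of $Z$, and $\pi'$ is the first window of the block of $Z'$. By (1), we have $C(Z)=C(z')=C(Z')$, and $c$ lifts to a path from the end of $Z$ to the start of $Z'$. Each of the $m(Z)$ blocks of $z'$ contains a copy of $\pi c\pi'$. In each copy, $\pi$ ends a block of $Z$ and $\pi'$ begins a block of $Z'$. There is no block of $W$ between them, since by (G2) no window occurs in the constant piece $c$. Thus $ZcZ'$ occurs $m(Z)$ times, and $W$ is degenerate.
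\end{proof}

\section{Counting}

\begin{prop}\label{prop:small}
For every $\theta\in(0,1)$ there is $\kappa>0$ such that the following holds for large $L$. With at most $e^{(h-\kappa)L}$ exceptions, every $u\in\mO(w)$ with $\ell(u)\le L$ is produced by a template of size at most $\theta L$ with at most $k_0$ variables.
\end{prop}

\begin{proof}
Let $\veps>0$, to be chosen below. The \emph{record} of a round consists of its parameter $s$, its preliminary folds, and its final zip or wrap, all described in the unlabelled graph. For a wrap we also record the labels on the core $C$ and the path $\beta$. A record determines the next unlabelled graph. Its \emph{cost} is $\veps n$ for a zip of $n$ edges, and $\ent(C)\ell(\beta)+\veps n$ for a wrap of $n$ edges.

A carrier has at most $6r$ oriented edges starting at branch vertices, and $C$ is a union of arcs. So, for a given unlabelled graph and a given $s$, the number of possibilities for the record apart from $\beta$ is bounded in terms of $s$, independently of $Q$. For each of the finitely many cores with at most $s$ edges, the series $\sum_\beta e^{-\ent(C)\ell(\beta)-\veps|\beta|}$ converges. We can therefore choose $Q(s)>\max(M,s/\veps)$ so large that, for every unlabelled graph, the records with parameter $s$ satisfy $\sum e^{-\text{cost}}\le2^{-s}$.

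For each $u$, choose a carrier as in Lemma~\ref{lem:shapes}, and apply rounds until at most $E$ edges remain, where $E$ is given by Lemma~\ref{lem:round}. By induction on the number of edges, the sum of $e^{-\text{total cost}}$ over all such sequences of records starting at a given graph is at most $1$. The initial shape, the records, and the labels on the final graph determine $u$. Hence, for every $T$,
\begin{equation}\label{eq:kraft}
\#\{u\mid \ell(u)\le L\text{ and the total cost is at most }T\}\le O_\veps(1)\,L^{O(1)}e^T.
\end{equation}

We now bound the total cost. The numbers $n$ add up to at most $L+M\le2L$, so the parameters $s$ add up to at most $2\veps L$. After each wrap, mark the edges in the image of its core, and let images of marked edges remain marked. If a wrapped segment contains $t$ marked edges, then that round increases the number of marked edges by at most $s-t$. So the wrapped segments contain at most $2\veps L$ marked edges in all, and these contribute $O(\veps L)$ to the cost.

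Once a position along $\gamma$ has been wrapped, it lies on a marked edge from then on. The unmarked edges $x$ of the wrapped segments therefore carry disjoint parts of $\gamma$, of lengths $m(x)\ell(x)$. Such an edge contributes $\ent(C)\ell(x)$ to the cost. This equals $h\,m(x)\ell(x)$ if the wrap is efficient, and is at most $(h-\delta)m(x)\ell(x)$ otherwise, by~\eqref{eq:gap}. With $L_*$ as in Lemma~\ref{lem:extract}, the total cost is thus at most
\[
(h-\delta)L+\delta L_*+O(\veps L),
\]
where the implied constant does not depend on $\veps$. Choose $\veps$ so that the last term is at most $\delta\theta L/4$.

If $L_*\le(1-\theta/2)L$, the total cost is at most $(h-\delta\theta/4)L$. By~\eqref{eq:kraft}, for large $L$ there are at most $e^{(h-\delta\theta/8)L}$ such curves. For every other curve, Lemma~\ref{lem:extract} gives a template of size at most $\theta L/2+O(1)$.
\end{proof}

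\begin{prop}\label{prop:minimal}
\textup{(a)} A nondegenerate template has at most $k_0$ variables.

\textup{(b)} There is $\kappa>0$ such that the number of minimal templates of size at most $n$ is $O(e^{(h-\kappa)n})$.
\end{prop}

\begin{proof}
Let $W$ be a template with $k$ variables, and let $n\ge\size(W)$ be a large integer. Put $L=\lceil\size(W)\rceil+2kn$ and $\lambda=\lceil\sqrt L\rceil$. A \emph{test filling} is a $\lambda$-generic filling with $n\le m(z_j)\ell(a_j)\le2n$ for all $j$. By Lemmas~\ref{lem:renewal} and~\ref{lem:generic}, there are at least $e^{2khn}/O_k(1)$ test fillings. They give curves of length at most $L$. A given curve arises from at most $n^{O_k(1)}$ pairs $(W,a)$ with $k$ variables, since such a pair is determined by the positions and names of the blocks and by the cores and edges attached to the variables.

Each block of a test filling has at least $\eta n$ edges, for some $\eta=\eta(k)>0$. After decreasing $\eta$, the same is true of some constant piece of $W$ whenever $\size(W)>n-1$. Fix $\theta\in(0,1)$ with $(2k+1)\theta<\eta/2$. Call a template \emph{small} if it has size at most $\theta L$ and at most $k_0$ variables. A small template has boundedly many constant pieces, with at most $\eta n/2$ edges in all. Therefore, for large $n$:
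\begin{itemize}
\item[($*$)] In a curve produced by a small template $W'$, every subpath with at least $\eta n$ edges contains a subpath with $10\lambda$ edges lying in one block of $W'$.
\end{itemize}

(a) Let $W$ be nondegenerate and fixed, and let $n\to\infty$. The test fillings give at least $e^{hL}/L^{O_W(1)}$ distinct curves. By Proposition~\ref{prop:small}, one of them is also produced by a small template $W'$. By ($*$), each variable of $W$ has a window in a block of some variable of $W'$. By Lemma~\ref{lem:compare}, different variables of $W$ give different variables of $W'$. Hence $k\le k_0$.

(b) Let $W$ be minimal with $\lceil\size(W)\rceil=n$. Then $k\le k_0$ by (a), and $L=(2k+1)n$. We claim that, for large $n$, no curve $u=W(a)$ given by a test filling is produced by a small template.

Suppose that $u=W'(a')$ with $W'$ small. By ($*$), each $a_j$ has a window $\pi_j$ lying in a block of $W'$. Also, there is a subpath $\pi$ with $10\lambda$ edges lying both in a constant piece of $W$ and in a block of a variable $z'$ of $W'$. Consider the copies of $\pi$ in all the blocks of $z'$. By (G2), none of them contains a window, so each can meet the blocks of $W$ only in its first and last $\lambda$ edges. Let $y$ be a middle edge of $\pi$. All $m(z')$ copies of $y$ lie well inside constant pieces of $W$. Replace them by a new variable $z_{k+1}$, with core $C(z')$, whose edges $\alpha,\omega$ are the neighbours of $y$ in $a'$. The resulting word $W^+$ satisfies (T1) and (T2).

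We check (T3). Let $b_1,\dots,b_{k+1}$ be paths with the required endpoints, and write $a_j=s_j\pi_js_j'$ for $j\le k$. Up to homotopy, $W^+(b)$ is obtained from $u$ by replacing all copies of $\pi_j$ by $\ol{s_j}\,b_j\,\ol{s_j'}$, and all copies of $y$ by $b_{k+1}$. By Lemma~\ref{lem:compare}(1), this amounts to replacing disjoint subpaths of the paths in $a'$ by other paths in the same cores with the same endpoints. So $W^+(b)\in\mO(w)$, by (T3) for $W'$.

Thus $W^+$ is a template. It is smaller than $W$, and filling $z_{k+1}$ with $y$ shows that it produces every curve that $W$ produces. This contradicts minimality, and proves the claim.

Let $T_k(n)$ be the number of minimal templates with $k$ variables and size in $(n-1,n]$. The claim and Proposition~\ref{prop:small} give, for some $\kappa'>0$,
\[
T_k(n)\,e^{2khn}\le n^{O(1)}e^{(h-\kappa')(2k+1)n}.
\]
So $T_k(n)\le n^{O(1)}e^{(h-\kappa')n}$. Summing over $k\le k_0$ and over sizes proves (b).
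\end{proof}

\begin{df}[The degree $d$]\label{df:d}
Let $d+1$ be the largest number of variables in a nondegenerate template.
\end{df}

By Lemma~\ref{lem:exist} and Proposition~\ref{prop:minimal}(a), we have $0\le d\le r/2+2$, and $d=d_0$ under the hypothesis of Theorem~\ref{thm:degree}. Theorems~\ref{thm:main} and~\ref{thm:degree} therefore both follow from the next statement.

\begin{thm}\label{thm:final}
With $d$ as in Definition~\ref{df:d}, we have $\fN(L)=(P(L)+o(1))L^de^{hL}$, where $P$ is a finite sum of bounded periodic functions and $\liminf_{L\to\infty} P(L)>0$. The function $P$ is constant if the edge lengths of $G$ are linearly independent over $\mathbb Q$, and periodic if they are commensurable.
\end{thm}

\begin{proof}
Put $k=d+1$ and $\Lambda(L)=L^de^{hL}$, and fix $\veps>0$.

\smallskip
\emph{Step 1: finitely many templates.} By Lemma~\ref{lem:renewal}, a template $W$ with at most $k$ variables has
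\begin{equation}\label{eq:upper}
O\big(e^{-h\size(W)}\Lambda(L)\big)
\end{equation}
fillings giving a curve of length at most $L$, uniformly in $W$. By Proposition~\ref{prop:minimal}, there is an integer $R$ such that the minimal templates of size greater than $R$ produce at most $\veps\Lambda(L)$ such curves. Let $\mW$ be the finite set of nondegenerate templates with $k$ variables and size at most $R$. Increase $R$ so that $\mW\ne\varnothing$. Templates of size at most $R$ with fewer variables produce $o(\Lambda(L))$ curves. So the number $\fN'(L)$ of curves of length at most $L$ produced by $\mW$ satisfies
\begin{equation}\label{eq:step1}
0\le\fN(L)-\fN'(L)\le(\veps+o(1))\Lambda(L).
\end{equation}
From now on, a \emph{pair} $(W,a)$ consists of $W\in\mW$ and a filling with $\ell(W(a))\le L$.

\smallskip
\emph{Step 2: the ends of the blocks.} Let $K>R$ be an integer. For a pair with all $|a_j|\ge2K$, its \emph{frame} consists of $W$ and the first and last $K$ edges of each $a_j$. The weight of the frame is the weight of these $2k$ paths. Absorbing them into the constant pieces gives a template $V$, whose fillings correspond to the fillings of $W$ with this frame.

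Call the frame \emph{extendable} if, for some $Z$, there is a path with $K$ edges in $C(Z)$, starting at the end of $Z$, whose label follows all $m(Z)$ blocks of $Z$. This condition depends only on the frame. We claim that the extendable frames have total weight $O_R(e^{-\kappa_0(K-R)})$.

Suppose first that $Z$ is followed in $W$ by two different words $cZ'$ and $c'Z''$. As their first $K$ edges agree after filling, we cannot have both $Z'=Z''$ and $|c|=|c'|$. Their edges in positions $R+1,\dots,K$ then form two subpaths of the frame in different positions with the same label, and Lemma~\ref{lem:coincidence}(2) applies. Suppose instead that $Z$ is always followed by $cZ'$. Then $m(Z)\le m(Z')$, and the first $K-R$ edges of the block of $Z'$ acquire a lift to $C(Z)$. This is a second lift, because $W$ is nondegenerate. So Lemma~\ref{lem:coincidence}(3) applies, and the claim follows.

By~\eqref{eq:upper} applied to the templates $V$, we can fix $K$ so that at most $\veps\Lambda(L)$ pairs have an extendable frame. The total number of pairs having a frame is at least a positive multiple of $\Lambda(L)$ for large $L$, with a constant independent of $K$. So we can also arrange that some frame is not extendable.

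Let $\lambda=\lceil\sqrt L\rceil$. Call a pair \emph{good} if all $|a_j|\ge10\lambda$, the filling is $\lambda$-generic, and the frame is not extendable. The first condition fails for $O_R(\lambda L^{k-2}e^{hL})$ pairs if $k\ge2$, and for $O_R(e^{O(\lambda)})$ pairs if $k=1$. Together with Lemma~\ref{lem:generic}, this shows that at most $(\veps+o(1))\Lambda(L)$ pairs are not good.

\smallskip
\emph{Step 3: multiplicities.} Let $V$ be the template of a frame. Define $\nu(V)$ to be the number of ways of obtaining $V$ from some $W'\in\mW$ by a substitution
\[
z_i'\mapsto s_i\,z_{j(i)}^{\pm1}\,s_i'\qquad(1\le i\le k).
\]
Here $i\mapsto j(i)$ is a bijection with $C(z_i')=C(z_{j(i)})$, and $s_i,s_i'$ are paths in this core with at most $2K$ edges, such that fillings of $V$ are turned into fillings of $W'$. Then $1\le\nu(V)<\infty$.

Let $L$ be large, let $(W,a)$ be a good pair with frame template $V$, and put $u=W(a)$. Each substitution counted by $\nu(V)$ gives a pair $(W',a')$ with $W'(a')=u$. By (G2), different substitutions give different pairs.

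Conversely, every good pair $(W',a')$ with $W'(a')=u$ arises in this way. Indeed, all blocks have at least $10\lambda$ edges and all constant pieces have at most $R$ edges. So each block of either pair overlaps a block of the other in at least $\lambda$ edges. By Lemma~\ref{lem:compare}, applied in both directions, this matches the blocks bijectively and matches the variables bijectively. Matched variables have the same core, their lifts agree, and all their blocks overlap in the same way. Since neither frame is extendable, corresponding endpoints of matched blocks are fewer than $K$ edges apart. This gives the required substitution.

Thus $\nu(V)$ lies between the number of good pairs giving $u$ and the number of all pairs giving $u$. In the sum
\[
\Sigma(L):=\sum_{(W,a)\text{ good}}\frac1{\nu(V)},
\]
each curve therefore contributes at most $1$, and it contributes exactly $1$ if all the pairs giving it are good. By Step 2,
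\begin{equation}\label{eq:step3}
0\le\fN'(L)-\Sigma(L)\le(\veps+o(1))\Lambda(L).
\end{equation}

\smallskip
\emph{Step 4: the limit.} For each of the finitely many frames that are not extendable, all but $o(\Lambda(L))$ of the pairs with that frame are good. Lemma~\ref{lem:renewal} gives $\Sigma(L)=(P_\veps(L)+o(1))\Lambda(L)$, where $P_\veps$ is a nonempty positive linear combination of translates of the functions in that lemma. By~\eqref{eq:step1} and~\eqref{eq:step3},
\begin{equation}\label{eq:approx}
\liminf_{L\to\infty}\frac{\fN(L)}{\Lambda(L)}>0\qquad\text{and}\qquad
\limsup_{L\to\infty}\left|\frac{\fN(L)}{\Lambda(L)}-P_\veps(L)\right|\le2\veps.
\end{equation}

Divide the numbers $m(C)\tau(C)$, for arithmetic $C\in\mC$, into commensurability classes. Let $\tau_1,\dots,\tau_q$ be the least common multiples of the classes. Write $P_\veps=c_\veps+\sum_iP_{\veps,i}$, where $c_\veps$ is constant and $P_{\veps,i}$ is Riemann integrable with period $\tau_i$ and mean zero. By~\eqref{eq:approx}, we have $\limsup_{L\to\infty}|P_\veps(L)-P_{\veps'}(L)|\le2\veps+2\veps'$. Averaging over long intervals gives $|c_\veps-c_{\veps'}|\le2\veps+2\veps'$. Averaging over a progression $x+\tau_i\mathbb N$ and using Weyl's theorem then gives
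\[
|P_{\veps,i}(x)-P_{\veps',i}(x)|\le4\veps+4\veps'\qquad\text{for all }x.
\]
So $P_\veps$ converges uniformly, as $\veps\to0$, to a function $P$ of the same form. By~\eqref{eq:approx}, it has the required asymptotic properties.

If the edge lengths are commensurable, then $q=1$ and $P$ is periodic. Suppose that they are linearly independent over $\mathbb Q$. Two basis elements of a free factor are linearly independent in $H_1(G;\mathbb Z/2)$. The integer vectors recording how often they cross each edge of $G$ are then independent over $\mathbb Q$, so their lengths have irrational ratio. Hence no member of $\mC$ is arithmetic, $q=0$, and $P$ is constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:word}]
In a core of rank $p\ge2$, every vertex has valence at most $2p$. By Perron--Frobenius theory its entropy is at most $\log(2p-1)$, with equality exactly when it is a rose with $p$ edges. So $h_p=\log(2p-1)$, and $\tau(C)=1$ for $C\in\mC$.

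If $S$ and $S'$ are optimal, then $2p(S)-1$ and $2p(S')-1$ have a common positive power, so they are powers of one integer. They lie in $[r-1,2r-3]$, so the ratio of the larger to the smaller is less than $2$. Hence they are equal, and so are $i(S,w)$ and $i(S',w)$. Theorem~\ref{thm:degree} therefore applies, and Step 4 above shows that $P$ has period $m$.

If $w$ is not primitive, then $m\ge2$, so $e^{2h}\le2r-3$. A curve of length $n\le L$ with $t$ distinct cyclically reduced representatives contains exactly $t(2r-1)^{\lfloor(L-n)/2\rfloor}$ elements of length at most $L$, and $t\le n$. Sum over $\mO(w)$ and divide by $(2r-1)^{L/2}$. The last assertion follows by dominated convergence, for each parity of $L$.
\end{proof}

\begin{rk}[Curves in a proper free factor]\label{rk:factor}
Suppose that $w\in H$, where $F_r=H*\langle t\rangle*D$, and let $i(S,w)>0$. Restricting the tree of $S$ to $H$ and collapsing edges gives a one-edge free splitting of $H$ in which $w$ has positive translation length at most $i(S,w)$. If this is an HNN decomposition, add $\langle t\rangle*D$ to its vertex group. If it is $H=H_1*H_2$, use the vertex group $H_1*t^{-1}H_2t*D$ with stable letter $t$. Either way we get a nonseparating splitting of $F_r$ with the same translation length. Hence $h=h_{r-1}/\mu(w)$, and every optimal splitting has $p(S)=r-1$. For word length, the rate conjectured in~\cite{PW} is thus correct for these curves. For all other curves $i(S,w)$ never vanishes, and our formula for $e^h$ is the one in~\cite[Conjecture 4.12]{Ol}.
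\end{rk}

\begin{rk}[The three examples]\label{rk:examples}
None of $x^3y^3z^3$, $[x,y]$, $x^2y^2z^2$ is primitive, and each has a splitting with $i(S,w)=2$. So $h=h_2/2$ for all three. The curve $x^2y^2z^2$ is in case (1) of Theorem~\ref{thm:degree}, with $t=z$. The curve $[x,y]$ has an optimal nonseparating splitting. It is not in case (1), since a word $gt^{\pm2}$ with $g\in A$ is not null-homologous. Finally, $\mu(x^3y^3z^3)=3$ by~\cite[Lemma 4.4]{Ol}, so this curve has no optimal nonseparating splitting.
\end{rk}

\section{Questions}

Our argument gives no rate of convergence, and it obtains $P$ as a limit. When different ranks tie in the definition of $h$, it describes $d$ only through Definition~\ref{df:d}.

\begin{qst}
Let $r\ge3$.
\begin{enumerate}
\item What is the largest value of $d$ over all $G$ and $w$? Is it bounded independently of $r$?
\item Is there a closed formula for $P$? When $P$ is constant, how does it vary with $G$?
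\item What error term holds for word length, or under a Diophantine condition on the edge lengths?
\end{enumerate}
\end{qst}

\end{document}
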